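# Spectrum and Bispectrum of a Stringy $S^3$ Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the leading two- and three-point functions of volume fluctuations in the $S^3$ cosmology of Gukov, Saraikin and Vafa at arbitrary points of the sphere, including all momentum, winding and discrete-state deformations of the conifold. The power spectrum grows as $k^2$ rather than $|k|$. The bispectrum is obtained in closed form for every triangle. We also find the scale at which the all-genus wave function stops being peaked at the round sphere, and construct an $O(4)$-symmetric extension of the model to all orders.

## 1. Introduction

The topological string partition function can be read as a Hartle–Hawking wave function for flux compactifications [1,2]. Gukov, Saraikin and Vafa (GSV) [3] applied this idea to the conifold $T^*S^3$ and treated the three-sphere as a toy universe. The B-model on the conifold is the $c=1$ string at the self-dual radius [4], so $c=1$ amplitudes determine the statistics of the conformal factor $\phi$ of the volume form.

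GSV integrated over the momentum modes only, which are two of the $(\ell+1)^2$ deformations at angular momentum $\ell$. They inferred a power spectrum proportional to $|k|$, and computed a three-point function for points on a great circle. Saidi and Sedra [5] extended the formulas to the whole sphere by a substitution rule that makes one $SU(2)$ manifest, keeping $2(\ell+1)$ modes at each level.

The purpose of this paper is to include all the modes. Let $\lambda=g_s/\mu$, where $\sqrt\mu$ is the radius of the sphere. At leading order in $\lambda$ we find the power spectrum
$$
P_\ell=\frac{\lambda^2}{8}\,\frac{\ell(\ell+2)^2}{\ell+1}\ \longrightarrow\ \frac{\lambda^2}{8}k^2 ,\tag{1.1}
$$
where $k=\ell\gg1$. This corrects the exponent of [3]. Our main result is the complete bispectrum, eq. (4.12). For large non-degenerate triangles it becomes
$$
b(k_1,k_2,k_3)=\frac{\lambda^4}{64}\sum_{i<j}k_ik_j\,\big(k_i^2+k_ik_j+k_j^2\big).\tag{1.2}
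$$

The bispectrum needs two ingredients beyond those of [3]. The first is the deformed conifold to second order in an arbitrary deformation, which we show is fixed by symmetry and the momentum sector. The second is the cubic coupling of three arbitrary multiplets. Its dependence on the spins was found by Dotsenko [6] (see also [7]). We rederive it in order to fix its sign and its normalization relative to the matrix model.

Beyond cubic order we construct a symmetric wave function and geometry that agree with all of these data. We do not prove that this extension equals the string theory, and (1.1) and (1.2) do not depend on it.

The paper is organized as follows. Section 2 recalls the wave function and fixes notation. Section 3 determines the geometry to second order and the free energy to third order. Section 4 computes the correlation functions and discusses higher orders. Section 5 lists open questions.

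## 2. The Hartle–Hawking Wave Function of the Conifold

In the setting of [2,3], type IIB theory is placed on $S^1\times S^2\times T^*S^3$, and a large flux fixes $\mu\gg g_s$. We rescale $\mu$ to one and write
$$
x=x_1+ix_2,\quad y=x_1-ix_2,\quad z=x_3+ix_4,\quad w=-x_3+ix_4,
$$
so that $\mathbf x^2=\sum_i x_i^2=xy-zw$. The deformed conifold and its three-form are
$$
W\equiv\mathbf x^2-1-E(\mathbf x;\epsilon)=0,\qquad \Omega=\frac{d^4x}{dW},\qquad E=\epsilon+O(\epsilon^2).\tag{2.1}
$$
Here $\epsilon=\sum_{\ell\ge1}\epsilon_\ell$, and $\epsilon_\ell$ is a harmonic polynomial of degree $\ell=2j$. It lies in the representation $(j,j)$ of $SU(2)\times SU(2)$ [8].

We keep the premises of [3]. The deformation is real, and it has the probability density
$$
|\Psi|^2=e^{2\mathcal F(\epsilon)}\tag{2.2}
$$
with respect to the flat measure. The function $\mathcal F$ is the $c=1$ free energy. It is invariant under $SO(4)$, and $E$ is covariant.

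Harmonic polynomials of degree $\ell$ are spanned by the powers $(n\cdot\mathbf x)^\ell$, with $n$ a complex null vector. We use the notation
$$
Y_i=(n_i\cdot\mathbf x)^{\ell_i},\qquad n_{ij}=\tfrac12\,n_i\cdot n_j,\qquad J=j_1+j_2+j_3,\qquad a_{12}=j_1+j_2-j_3,
$$
and similarly for $a_{13}$ and $a_{23}$. An invariant coupling of three multiplets exists only if all $a_{ij}$ are non-negative integers, and it is then unique up to scale. A triple is called *extremal* if one of the $a_{ij}$ vanishes.

The symbol $\int$ denotes the average over the unit sphere. With the Gaussian weight $e^{-\mathbf x^2}$, the contraction of $n_i\cdot\mathbf x$ with $n_j\cdot\mathbf x$ is $n_{ij}$, and the mean of $(\mathbf x^2)^J$ is $(J+1)!$. Wick's theorem therefore gives
$$
\int Y_1Y_2=\delta_{\ell_1\ell_2}\frac{n_{12}^{\ell_1}}{\ell_1+1},\qquad
\int Y_1Y_2Y_3=\frac{1}{C_{123}}\prod_{i<j}n_{ij}^{a_{ij}},\tag{2.3}
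$$
where
$$
C_{123}=\frac{(J+1)!\;a_{12}!\,a_{13}!\,a_{23}!}{\ell_1!\,\ell_2!\,\ell_3!}.\tag{2.4}
$$

## 3. General Deformations of the Conifold and the $c=1$ String

### 3.1. Momentum Modes

The momentum modes are $\epsilon=\sum_{n>0}(t_nx^n+t_{-n}y^n)$. Their free energy is known to all genera [9,10]. It is the expansion in the $t_n$ of
$$
e^{\mathcal F}\propto\int dZ\,d\bar Z\,\exp\Big(-N\,{\rm Tr}\Big[Z\bar Z-\sum_{n>0}\frac{t_nZ^n+t_{-n}\bar Z^n}{n}\Big]\Big),\tag{3.1}
$$
continued to $N=i/\lambda$. The genus zero part begins with
$$
\mathcal F_0=-\frac1{\lambda^2}\Big[\sum_{n>0}\frac{t_nt_{-n}}{n}+\frac16\sum_{n_1+n_2+n_3=0}t_{n_1}t_{n_2}t_{n_3}+\dots\Big].\tag{3.2}
$$
The cubic term is written with the opposite sign in [3]. The sign in (3.2) is the one compatible with (2.1), where a constant deformation shifts $\mu$ upwards.

The corresponding Calabi–Yau is $W=H(x,y)-zw=0$, where $H$ is the spectral curve of (3.1). Set $A(x)=\sum_{n>0} t_nx^{n-1}$ and $\bar A(y)=\sum_{n>0} t_{-n}y^{n-1}$. The master loop equation of the two-matrix model [11] gives
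$$
H=(y-A(x))(x-\bar A(y))-1+\Big\langle\frac1N{\rm Tr}\,\frac{A(x)-A(Z)}{x-Z}\,\frac{\bar A(y)-\bar A(\bar Z)}{y-\bar Z}\Big\rangle_{\rm planar}.\tag{3.3}
$$
Multiplying $H$ by a non-vanishing function would preserve the curve but rescale $\Omega$. We always use the standard polynomial (3.3).

At $t=0$ the planar moments are $\langle\frac1N{\rm Tr}\,Z^p\bar Z^q\rangle=\delta_{pq}$. Hence
$$
E=\epsilon-\sum_{n,m>0}t_nt_{-m}\sum_{k=1}^{\min(n,m)}x^{n-k}y^{m-k}+O(t^3).\tag{3.4}
$$

### 3.2. The Geometry to Second Order

A covariant bilinear map on harmonics of degrees $\ell_1,\ell_2$ is determined by its value on the single pair $(x^{\ell_1},y^{\ell_2})$. Indeed, the complexified rotation group takes the null vectors of $x$ and $y$, up to scale, to any null pair with $n_{12}\neq0$. Such pairs are dense among all null pairs, and the $Y_i$ span the harmonics.

The quadratic part of $E$ is such a map, and its value on this pair is given by (3.4). Define
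$$
Q_k(Y_1,Y_2)=\frac{(\ell_1-k)!\,(\ell_2-k)!}{2^k\,\ell_1!\,\ell_2!}\;\partial_{i_1}\!\cdots\partial_{i_k}Y_1\;\partial_{i_1}\!\cdots\partial_{i_k}Y_2
=n_{12}^k\,(n_1\cdot\mathbf x)^{\ell_1-k}(n_2\cdot\mathbf x)^{\ell_2-k}.
$$
The unique covariant extension of (3.4) is then
$$
E=\epsilon-\frac12\sum_{\ell,\ell'}\sum_{k=1}^{\min(\ell,\ell')}Q_k(\epsilon_\ell,\epsilon_{\ell'})+O(\epsilon^3).\tag{3.5}
$$
For $n_1=n_2$ every $Q_k$ vanishes, in agreement with the absence of $t_nt_m$ terms in (3.4).

The same argument fixes the quadratic part of $\mathcal F$. It does not fix the cubic part, because momentum conservation allows only extremal triples in (3.2).

### 3.3. The Cubic Couplings

The remaining couplings follow from the worldsheet. The amplitude is the product of an $SU(2)_1$ correlator and a $c=25$ Liouville correlator.

Parametrize null vectors by $n\cdot\mathbf x=x+uz+vw+uvy$, so that $n_{ij}=(u_i-u_j)(v_i-v_j)$. The matter operator is $V_j(u)\bar V_j(v)$, where
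$$
V_j(u)=e^{uJ^-_0}\,e^{2ijX},\qquad J^-=e^{-2iX},\qquad X(\zeta)X(0)\sim-\tfrac12\log\zeta .
$$
The chiral three-point coefficient has the form $\gamma\prod_{i<j}(u_i-u_j)^{a_{ij}}$.

To find $\gamma$, place the highest state of multiplet 1 at the origin and the lowest state of multiplet 2 at infinity. The third operator, at $\zeta=1$, must then be lowered $m=a_{13}$ times. Up to sign,
$$
\gamma=\frac1{m!}\oint_1\prod_{r=1}^m\frac{d\zeta_r}{2\pi i}\,\zeta_r^{-\ell_1}(\zeta_r-1)^{-\ell_3}\prod_{r<r'}(\zeta_r-\zeta_{r'})^2
=\det_{0\le r,r'<m}\binom{-\ell_1}{\ell_3-1-r-r'}.
$$
After reversing the columns, this is, up to sign, the Jacobi–Trudi determinant for the Schur function of an $a_{13}\times a_{23}$ rectangle in $\ell_1=a_{12}+a_{13}$ variables, all equal to one. MacMahon's formula for plane partitions in a box [12] evaluates it as
$$
|\gamma|=\frac{G(J+1)\prod_{i<j}G(a_{ij}+1)}{\prod_iG(\ell_i+1)},\tag{3.6}
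$$
where $G$ is the Barnes function. At $v=\bar u$ the full correlator is the absolute square of the chiral one. The matter factor is therefore $|\gamma|^2\prod n_{ij}^{a_{ij}}$, with a positive sign.

The Liouville momenta $\alpha_i=1-j_i$ are singular points of the DOZZ formula [13]. We regulate them by $\hat\jmath_i=j_i+\eta_i$, and send $\eta_i\to0$ along a generic direction that does not depend on the spins. At $c=25$ the formula reads
$$
C_L\propto\mu^{\hat J-1}\prod_i\frac{\Gamma(1-2\hat\jmath_i)}{\Gamma(2\hat\jmath_i)}\times\frac{\prod_iU(2\hat\jmath_i)}{U(\hat J)\prod_{i<j}U(\hat a_{ij})},\qquad U(\xi)=G(1+\xi)G(1-\xi).\tag{3.7}
$$
The gamma functions are the usual leg factors, which we amputate.

For an integer $p\ge0$, the relation $G(\xi+1)=\Gamma(\xi)G(\xi)$ gives
$$
U(p+\eta)\simeq(-1)^{p(p+1)/2}\,G(p+1)^2\,\eta^{p}.
$$
We also have the identities
$$
\sum_i\ell_i=J+\sum_{i<j}a_{ij},\qquad \sum_i\ell_i^2=J^2+\sum_{i<j}a_{ij}^2 .
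$$
The first shows that the ratio in (3.7) has a finite limit. Together they show that the signs cancel. The limit equals $|\gamma|^{-2}\prod_i\kappa_i^{j_i}$, where
$$
\kappa_1=\frac{4\eta_1^2\,(\eta_2+\eta_3-\eta_1)}{(\eta_1+\eta_2+\eta_3)(\eta_1+\eta_2-\eta_3)(\eta_1+\eta_3-\eta_2)}
$$
and cyclically. Thus the direction of the limit affects only the normalization of individual operators. For equal $\eta_i$, every $\kappa_i$ is $4/3$.

The factor $|\gamma|^2$ cancels between the two sectors. After the $\kappa_i$ are absorbed, the amplitude is a spin-independent constant times $\mu^{J-1}\prod n_{ij}^{a_{ij}}$. This has exactly the form of (3.2) on extremal triples, which fixes the constant. The remaining freedom to rescale multiplets is $\epsilon_\ell\to(-1)^\ell\epsilon_\ell$, and it has no effect since $\sum_i\ell_i$ is even. Using (2.3), we obtain
$$
\mathcal F_0=-\frac1{\lambda^2}\Big[\frac12\sum_\ell\frac{\ell+1}{\ell}\int\epsilon_\ell^2+\frac16\sum_{\ell_1,\ell_2,\ell_3}C_{123}\int\epsilon_{\ell_1}\epsilon_{\ell_2}\epsilon_{\ell_3}+O(\epsilon^4)\Big].\tag{3.8}
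$$
The coefficient $C_{123}$ agrees with the Coulomb gas result of [6], up to the normalization of each operator.

## 4. Volume Fluctuations on the Whole $S^3$

### 4.1. Setup

For small real $\epsilon$, the real locus of $W=0$ has a component near the round sphere. It is special Lagrangian, with volume form $\Omega$. To define $\phi$ by $\Omega=e^\phi\Omega_0$, we must identify this component with the round sphere. We use radial projection, the only retraction of $\mathbb R^4\setminus\{0\}$ onto $S^3$ that commutes with $SO(4)$.

Write $\mathbf x=\sqrt s\,\omega$ with $\omega\in S^3$. Expanding the delta function in $E$ gives
$$
e^{\phi(\omega)}=\int s\,ds\;\delta(s-1-E)=\Big[1+\partial_s(sE)+\tfrac12\partial_s^2(sE^2)+\dots\Big]_{s=1}.\tag{4.1}
$$
Now $\epsilon_\ell$ scales as $s^{j}$, and $Q_k(Y_1,Y_2)$ as $s^{j_1+j_2-k}$. Inserting (3.5) and taking the logarithm, we find
$$
\phi=\sum_\ell(j+1)\,\epsilon_\ell+\frac12\sum_{\ell,\ell'}B(\epsilon_\ell,\epsilon_{\ell'})+O(\epsilon^3),\tag{4.2}
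$$
$$
B(Y_1,Y_2)=(j_1^2+j_1j_2+j_2^2-1)\,Y_1Y_2-\sum_{k\ge1}(j_1+j_2+1-k)\,Q_k(Y_1,Y_2).\tag{4.3}
$$

As a check, the total volume is a period fixed by the flux, so it should not change. The bilinear term of $\int e^\phi$ vanishes for $\ell_1\ne\ell_2$ by symmetry. For $\ell_1=\ell_2=\ell$ it is
$$
\ell(\ell+1)\int Y_1Y_2-\sum_{k=1}^\ell(\ell+1-k)\int Q_k=n_{12}^\ell\,(\ell-\ell)=0 .
$$

GSV instead identify the two spheres at fixed $x_3$, $x_4$ and $\arg x$. On the great circle $x_3=x_4=0$, their field is $\phi'=\phi-\log s(\omega)$, where $s(\omega)$ is the squared radius of the deformed sphere. We will see that this difference does not affect the limits in (1.1) and (1.2).

We impose a cutoff $\ell\le L$ and expand around $\epsilon=0$ for $\lambda\to0$. We write $\phi[Y]=\int\phi\,Y$ for a harmonic $Y$ with $1\le\ell\le L$. The one-point functions of these modes vanish by symmetry.

### 4.2. The 2-point Function

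By (2.2) and (3.8), each real orthonormal mode of $\epsilon_\ell$ has variance $\lambda^2\sigma_\ell$, where $\sigma_\ell=\ell/(2\ell+2)$. The linear term of (4.2) then gives
$$
\langle\phi[Y_1]\,\phi[Y_2]\rangle=P_{\ell_1}\int Y_1Y_2,\qquad P_\ell=\lambda^2(j+1)^2\sigma_\ell=\frac{\lambda^2}{8}\,\frac{\ell(\ell+2)^2}{\ell+1}.\tag{4.4}
$$
For two points at angle $\theta$,
$$
\langle\phi(\theta)\phi(0)\rangle=\sum_\ell(\ell+1)P_\ell\,\chi_\ell(\theta),\qquad \chi_\ell(\theta)=\frac{\sin(\ell+1)\theta}{\sin\theta}.\tag{4.5}
$$

To compare with [3], note that for $\phi'$ the factor $j+1$ is replaced by $j$. Its spectrum is $\lambda^2\ell^3/(8\ell+8)$, with the same limit $\lambda^2k^2/8$. Since $\chi_\ell=e^{i\ell\theta}+e^{i(\ell-2)\theta}+\dots+e^{-i\ell\theta}$, its Fourier modes on the great circle obey
$$
\langle\phi'_n\,\phi'_{-n}\rangle=\frac{\lambda^2}{8}\Big(|n|^3+(|n|+2)^3+(|n|+4)^3+\dots\Big),\tag{4.6}
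$$
where the sum ends at the cutoff. The result of [3] is the first term. The others come from discrete states of zero winding, which do not vanish on the circle.

The law $|k|$ was obtained in [3] by Fourier transforming a positive tail $\theta^{-4}$. In three dimensions this transform is a negative multiple of $|k|$, so it cannot by itself be a variance. Such a term is present in the spectrum of $\phi'$, but it is subleading. The leading term $k^2$ is a contact term in position space, and it dominates the variance of every short-wavelength mode.

### 4.3. Corrections in $g_s$

After rescaling $\epsilon$ by $\lambda$, the term of genus $g$ and degree $n$ in $\mathcal F$ carries the factor $\lambda^{2g-2+n}$. At fixed $L$, corrections to our correlators are therefore of relative order $\lambda^2$. The variance at a point is
$$
\sum_{\ell\le L}(\ell+1)^2P_\ell\simeq\frac{\lambda^2L^5}{40}.
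$$
Small fluctuations thus require $L\ll\lambda^{-2/5}$, which is stronger than the condition $L\ll\lambda^{-1/2}$ of [3].

The quadratic part of $\mathcal F$ can be given to all genera. In the Gaussian model (3.1) one has [14]
$$
\langle{\rm Tr}\,Z^\ell\;{\rm Tr}\,\bar Z^\ell\rangle=\frac{N}{\ell+1}\Big[\prod_{k=1}^\ell\Big(1+\frac kN\Big)-\prod_{k=1}^\ell\Big(1-\frac kN\Big)\Big].
$$
Set $N=i/\lambda$ and use $SO(4)$ invariance. The quadratic term of (3.8) at level $\ell$ is then multiplied by
$$
K_\ell=\frac{2\sin\Theta_\ell}{\lambda\,\ell(\ell+1)}\prod_{k=1}^\ell\sqrt{1+k^2\lambda^2},\qquad \Theta_\ell=\sum_{k=1}^\ell\arctan(k\lambda).\tag{4.7}
$$
This is a polynomial in $\lambda^2$, so no resummation is involved.

The angle $\Theta_\ell$ increases in steps smaller than $\pi/2$. Hence $K_\ell$ is positive while $\Theta_\ell<\pi$, and negative at the first $\ell$ with $\Theta_\ell>\pi$. Since $\Theta_\ell=\frac12\lambda\ell(\ell+1)+O(\lambda^3\ell^4)$, the sign changes at
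$$
\ell_*=\sqrt{2\pi\mu/g_s}+O(1).\tag{4.8}
$$
Once the cutoff reaches $\ell_*$, the round sphere is a saddle point of $|\Psi|^2$.

### 4.4. The 3-point Function

Symmetry allows us to write
$$
\langle\phi[Y_1]\,\phi[Y_2]\,\phi[Y_3]\rangle=b_{\ell_1\ell_2\ell_3}\int Y_1Y_2Y_3 .\tag{4.9}
$$
There are two contributions at order $\lambda^4$. One contains the cubic vertex of $2\mathcal F_0$ and three propagators. The other contains the quadratic term of (4.2) at one point and two propagators. Self-contractions give constants on the sphere and drop out.

For the second contribution we project (4.3) onto $Y_3$. Passing from $Y_1Y_2$ to $Q_k$ lowers each of $\ell_1$, $\ell_2$, $a_{12}$ and $J$ by $k$. By (2.3),
$$
\int Q_k(Y_1,Y_2)\,Y_3=r_k\int Y_1Y_2Y_3,\qquad r_k=\prod_{i=0}^{k-1}\frac{(a_{12}-i)(J+1-i)}{(\ell_1-i)(\ell_2-i)},\tag{4.10}
$$
and the integral vanishes for $k>a_{12}$. Therefore $\int B(Y_1,Y_2)Y_3=B_{12|3}\int Y_1Y_2Y_3$, with
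$$
B_{12|3}=j_1^2+j_1j_2+j_2^2-1-\sum_{k=1}^{a_{12}}(j_1+j_2+1-k)\,r_k .\tag{4.11}
$$

Each propagator ending on a linear term of (4.2) gives $\lambda^2\nu_i$, where
$$
\nu_i=(j_i+1)\,\sigma_{\ell_i}=\frac{\ell_i(\ell_i+2)}{4(\ell_i+1)} .
$$
The cubic vertex gives $-2C_{123}/\lambda^2$. Adding the two contributions, we obtain
$$
\boxed{\,b_{\ell_1\ell_2\ell_3}=\lambda^4\Big[\nu_1\nu_2B_{12|3}+\nu_1\nu_3B_{13|2}+\nu_2\nu_3B_{23|1}-2\,\nu_1\nu_2\nu_3\,C_{123}\Big]\,}\tag{4.12}
$$
up to terms of order $\lambda^6$. This holds for every allowed triple and is independent of the cutoff. At three arbitrary points, the modes $1\le\ell\le L$ of $\phi$ have the correlator
$$
\langle\phi(\omega_1)\phi(\omega_2)\phi(\omega_3)\rangle=\sum_{\ell_1,\ell_2,\ell_3}b_{\ell_1\ell_2\ell_3}\int d\omega\prod_{i=1}^3(\ell_i+1)\,\chi_{\ell_i}(\theta_i),\tag{4.13}
$$
where $\theta_i$ is the angle between $\omega_i$ and $\omega$.

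For an extremal triple with $\ell_3=\ell_1+\ell_2$ we have $C_{123}=\ell_3+1$. The last term of (4.12), evaluated for $\phi'$, then reproduces the three-point function $\lambda^4|n_1n_2n_3|^2/32$ of [3], up to the sign noted in section 3.1. The other three terms are of the same order in $\lambda$ and were omitted there.

The first non-extremal triple is $\ell_1=\ell_2=\ell_3=2$. It has $B_{12|3}=0$, $C_{123}=3$ and $\nu_i=2/3$, so $b_{222}=-16\lambda^4/9$. This comes entirely from a coupling that is absent in the momentum sector.

Now let the triangle become large with a fixed non-degenerate shape, so that all $\ell_i$ and $a_{ij}$ are of order $\Lambda\gg1$. From (2.4),
$$
C_{123}=(J+1)\prod_{i=1}^{a_{12}}\Big(1-\frac{a_{13}a_{23}}{(a_{13}+i)(a_{23}+i)}\Big)\le(J+1)\exp\Big(-\frac{a_{12}a_{13}a_{23}}{\ell_1\ell_2}\Big),
$$
which is exponentially small in $\Lambda$. From (4.10), with $r_0=1$,
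$$
\frac{r_{k+1}}{r_k}=1-\frac{a_{13}a_{23}-a_{12}+k}{(\ell_1-k)(\ell_2-k)}\le1-\frac{a_{13}a_{23}-a_{12}}{\ell_1\ell_2}.
$$
The right side stays below one by a fixed amount. So $\sum_kr_k=O(1)$, and the sum in (4.11) is $O(\Lambda)$. It follows that
$$
B_{12|3}=\tfrac14(\ell_1^2+\ell_1\ell_2+\ell_2^2)+O(\Lambda),\qquad \nu_i=\tfrac14\ell_i+O(1).
$$
Substituting in (4.12) gives (1.2), with relative error $O(1/\Lambda)$.

The same limit holds for $\phi'$. The linear term of $\log s(\omega)$ is $\epsilon$, and its bilinear term is $(j_1+j_2-1)Y_1Y_2-\sum_kQ_k$. Both are smaller by a factor $1/\Lambda$ than the corresponding terms of $\phi$.

In this limit,
$$
\frac{b(k_1,k_2,k_3)}{\sum_{i<j}P_{k_i}P_{k_j}}=1+\frac{\sum_{i<j}k_ik_j(k_i^2+k_j^2)}{\sum_{i<j}k_i^2k_j^2}\ \ge\ 3,\tag{4.14}
$$
with equality for equilateral triangles. In single-field inflation the analogous ratio is suppressed by slow-roll parameters [15].

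### 4.5. An Extension to $n$-point Functions

The known matrix models for the self-dual string do not contain the full $SU(2)\times SU(2)$ symmetry, as noted in [10,16]. The form of the cubic coupling suggests one that does.

Take four Hermitian matrices $X_i$. Set $V=\sum_\ell\epsilon_\ell/\ell$, with symmetric ordering for matrix arguments, and define
$$
e^{\tilde{\mathcal F}(\epsilon)}\propto\int\prod_{i=1}^4dX_i\;e^{-N\,{\rm Tr}\,[X_iX_i-V(X)]},\qquad N=i/\lambda .\tag{4.15}
$$
This is the integral that counts contractions of half-BPS operators in free $\mathcal N=4$ Yang–Mills theory [17], restricted to four scalars. We pair it with the hypersurface
$$
\tilde W=\sum_i\big(x_i-\tfrac12\partial_iV\big)^2-1+\frac18\Big\langle\frac1N{\rm Tr}\,\mathcal H_{pq}\mathcal H_{pq}\Big\rangle_{\rm planar}=0 .\tag{4.16}
$$
Here $\mathcal H_{pq}$ is linear in $V$, and for $V=(n\cdot\mathbf x)^\ell/\ell$ it is
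$$
\mathcal H_{pq}=n_pn_q\sum_{r=0}^{\ell-2}(n\cdot\mathbf x)^r(n\cdot X)^{\ell-2-r}.
$$

Both (4.15) and (4.16) are manifestly $O(4)$-covariant. For momentum deformations, $X_3$ and $X_4$ decouple, and $Z=X_1+iX_2$ turns (4.15) into (3.1). The null vectors of $x$ and $y$ have scalar product 2, so (4.16) becomes $H-zw$ with $H$ as in (3.3). By rotation, the same holds for winding deformations. The argument of section 3.2 then shows that $\tilde W$ agrees with (3.5).

Finally, the propagator between $n_i\cdot X$ and $n_j\cdot X$ is $n_{ij}/N$, and there are no self-contractions. Three traces admit $\ell_1\ell_2\ell_3$ planar contractions, so
$$
\Big\langle\prod_{i=1}^3{\rm Tr}\,(n_i\cdot X)^{\ell_i}\Big\rangle=\frac{\ell_1\ell_2\ell_3}{N}\prod_{i<j}n_{ij}^{a_{ij}}
$$
at leading order. This reproduces (3.8), including every non-extremal coupling.

Thus (4.15) and (4.16) match the momentum and winding free energies at all genera, their geometries at all orders, and all genus zero three-point amplitudes. Together with (4.1), they express each tree-level $n$-point function of the modes $\phi[Y]$ as a finite sum. For $n\ge4$ these are predictions of the extension, since we have not derived the general quartic and higher couplings from the worldsheet.

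## 5. Further Directions

The main open question is whether (4.15) equals the $c=1$ free energy beyond cubic order. There is a sharp test. The matrices $X_1,X_2$ decouple from $X_3,X_4$, so the extension predicts that connected correlators containing both pure momentum and pure winding operators, and nothing else, vanish at the self-dual radius. Checking this requires a treatment of the singular Liouville four-point function, for which the simple factorization of section 3.3 need not hold.

It would also be useful to derive (3.5) and (3.8) directly from Kodaira–Spencer theory. This could give an independent reason for the choice of $H$ in section 3.1 and for the regulator in section 3.3.

For cosmology, the spectrum $k^2$ is further from the scale-invariant $k^{-3}$ than the original estimate. A time-dependent version of the model would have to change both this spectrum and the large non-Gaussianity (4.14).

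## References

[1] J. B. Hartle and S. W. Hawking, Phys. Rev. D **28** (1983) 2960.

[2] H. Ooguri, C. Vafa and E. Verlinde, "Hartle-Hawking wave-function for flux compactifications," hep-th/0502211.

[3] S. Gukov, K. Saraikin and C. Vafa, "A stringy wave function for an $S^3$ cosmology," hep-th/0505204.

[4] D. Ghoshal and C. Vafa, "$c=1$ string as the topological theory of the conifold," hep-th/9506122.

[5] E. H. Saidi and M. B. Sedra, "Topological string in harmonic space and correlation functions in $S^3$ stringy cosmology," hep-th/0604204.

[6] Vl. S. Dotsenko, "The operator algebra of the discrete state operators in 2D gravity with non-vanishing cosmological constant," hep-th/9205065; see also hep-th/9201077.

[7] J. L. F. Barbón, "Perturbing the ground ring of 2-D string theory," hep-th/9201064.

[8] E. Witten, "Ground ring of two-dimensional string theory," hep-th/9108004; I. R. Klebanov and A. M. Polyakov, "Interaction of discrete states in two-dimensional string theory," hep-th/9109032.

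[9] S. Yu. Alexandrov, V. A. Kazakov and I. K. Kostov, "2D string theory as normal matrix model," hep-th/0302106.

[10] T. W. Brown, "Complex matrix model duality," arXiv:1009.0674.

[11] B. Eynard, "Large N expansion of the 2-matrix model," hep-th/0210047; B. Eynard and N. Orantin, "Invariants of algebraic curves and topological expansion," math-ph/0702045, section 10.2. Equation (3.3) is their curve at $T=-1$.

[12] R. P. Stanley, *Enumerative Combinatorics*, vol. 2, Cambridge University Press (1999), sections 7.16 and 7.21.

[13] H. Dorn and H.-J. Otto, hep-th/9403141; A. B. Zamolodchikov and Al. B. Zamolodchikov, hep-th/9506136.

[14] C. Kristjansen, J. Plefka, G. W. Semenoff and M. Staudacher, "A new double-scaling limit of $\mathcal N=4$ super Yang-Mills theory and PP-wave strings," hep-th/0205033.

[15] J. Maldacena, "Non-Gaussian features of primordial fluctuations in single field inflationary models," astro-ph/0210603.

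[16] D. Ghoshal, S. Mukhi and S. Murthy, "Liouville D-branes in two-dimensional strings and open string field theory," hep-th/0406106.

[17] S. Lee, S. Minwalla, M. Rangamani and N. Seiberg, "Three-point functions of chiral operators in $D=4$, $\mathcal N=4$ SYM at large $N$," hep-th/9806074.
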